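\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath}
\begin{document}

\title{CORRELATION FUNCTIONS OF ALL ORDERS OF \\ A RANDOMLY ADVECTED AND DIFFUSING PASSIVE SCALAR}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A passive scalar is pumped at a scale $L$ and mixed by a smooth velocity, white in time, in any dimension $d\ge2$. We find the generating function of all its simultaneous correlators at separations small compared with $L$. Molecular diffusion is retained, and the error is proved to be a power of the ratio of scales. The fourth-order correlator is reduced to one quadrature, valid in the convective and diffusive ranges alike. Two correlators of the dissipation, previously only estimated, are calculated. One of them decays as the inverse distance instead of staying constant.
\end{abstract}

\maketitle

Mixing of a scalar $\theta$, such as temperature or dye, by a smooth chaotic flow is among the few turbulence problems open to exact analysis. The scalar obeys
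\begin{equation}
\partial_t\theta+{\bf u}\cdot\nabla\theta=\kappa\triangle\theta+\phi ,
\end{equation}
where ${\bf u}$ is an incompressible random velocity, $\kappa$ is the diffusivity and $\phi$ is a random source with correlation length $L$. Below $L$ the pair correlator is logarithmic \cite{Bat,Kra}, and the statistics become Gaussian as the logarithm grows \cite{CFKL}. For a velocity white in time, Balkovsky, Chertkov, Kolokolov and Lebedev \cite{BCKL} calculated the fourth-order correlator in $d=2$, for one particular source, at separations exceeding the diffusion length $r_d$. Where points merge they kept only the logarithms, and they left open the factors in two correlators of the dissipation.

Later work went in three directions. The diffusionless problem was represented by harmonic analysis on $SL(d)$ \cite{SS,BGK}, and distributions of $\theta$ and of its differences were studied with logarithmic accuracy \cite{BGK,KLS,BF}. The diffusionless correlators were written as a recursion for collinear points, and the fourth-order one as a fourfold integral in any $d$; these were analyzed at $r\gg L$ \cite{BFLL}, where diffusion was later shown to matter \cite{CKL}. Finally, the one-point distribution of the dissipation was found by separating an early diffusive stage of the Lagrangian evolution from a late one-dimensional stage \cite{CKV,CFK,GK}. The inverse local diffusion length came out Gaussian \cite{CFK,GK}. We use both of these last ideas.

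In this letter we obtain the correlators of every order, for any $d\ge2$, a general isotropic source and any arrangement of points at distances small compared with $L$. Diffusion and all terms of order unity are included. The new ingredient is an exact martingale that connects the diffusive problem with the collinear one.

Let the source be Gaussian, with
$\langle\phi(t_1,{\bf r}_1)\phi(t_2,{\bf r}_2)\rangle=\delta(t_1-t_2)\chi(r_{12})$,
$\chi(0)=P_2$ and $\chi(\infty)=0$. We assume
$|r\chi'(r)|\le{\rm const}\cdot\min\{(r/L)^\beta,(L/r)^\beta\}$
for some $\beta>0$, which we may take $\le1/8$. The choice of \cite{BCKL},
\begin{equation}
\chi(r)=P_2L^2/(L^2+r^2),
\label{pump}
\end{equation}
will serve as an example. The correlation length of the velocity is infinite, so velocity differences are $\hat\sigma(t){\bf r}$. The strain is Gaussian and independent of $\phi$, with
\begin{equation}
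\langle\sigma_{ik}(t)\sigma_{lm}(t')\rangle=\frac{D}{d-1}
\big[(d+1)\delta_{il}\delta_{km}-\delta_{im}\delta_{kl}-\delta_{ik}\delta_{lm}\big]\delta(t-t').
\end{equation}
At $d=2$ this is the normalization of \cite{BCKL}. We put $r_d=2\sqrt{\kappa/D}\le L$ and $\ell(r)=\sqrt{r^2+r_d^2}$, and use units $D=P_2=L=1$. The letter $K$ denotes constants that depend only on $d$ and $\chi$.

Traced back in time, the separation of two diffusing particles obeys $\dot{\bf R}=\hat\sigma{\bf R}+r_d\boldsymbol\zeta$, ${\bf R}(0)={\bf r}$, where $\boldsymbol\zeta$ is a unit white noise. Let $\dot W_t=\hat\sigma W_t$, $W_0=1$ and $W_{t,\tau}=W_tW_\tau^{-1}$. Then ${\bf R}(t)=W_t{\bf r}+r_d\boldsymbol\xi_t$, where at fixed strain $\boldsymbol\xi_t$ is Gaussian with covariance $\Lambda_t=\int_0^tW_{t,\tau}W_{t,\tau}^Td\tau$. At fixed strain the stationary scalar is Gaussian too, with covariance
\begin{equation}
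C({\bf r})=\int_0^\infty\overline{\chi(R(t))}\,dt ,
\end{equation}
the bar denoting the average over $\boldsymbol\zeta$ (see, e.g., \cite{CKV,GK}). By Wick's theorem, $\langle\theta_1\cdots\theta_{2m}\rangle$ is the sum over pairings of the strain averages $\langle C({\bf r}_{12})\cdots C({\bf r}_{2m-1,2m})\rangle$. All correlators are thus generated by
\begin{equation}
Z=\Big\langle\exp\Big[-\sum_js_jC({\bf r}_j)\Big]\Big\rangle ,\qquad
S=\sum_js_j,\qquad \|s\|=\sum_j|s_j| ,
\end{equation}
where the $s_j$ are complex and the ${\bf r}_j$ are separations.

Below, ${\bf q}$ and ${\bf g}'$ are standard Gaussian vectors in $d$ dimensions and $g$ is a standard Gaussian number, all independent of everything else. The bar includes the averages over $g$ and ${\bf g}'$, but not over ${\bf q}$. When the index $j$ is omitted, it also includes the average over $j$ with weights $|s_j|/\|s\|$. The symbol ${\sf E}$ denotes the average over everything.

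We need several facts about the flow. The law of $\hat\sigma$ is invariant under rotations and transposition, and $\det W_t=1$. By It\^o's formula, for a unit vector ${\bf e}$ the process $\rho_t=\ln|W_t{\bf e}|$ is a Brownian motion with variance $t$ and drift $d/2$. The distance $R$ has the generator $\hat{\cal L}=\frac12r^{1-d}\partial_rr^{d-1}\ell^2\partial_r$, and $\hat{\cal L}\ell^p=\frac p2(d+pr^2/\ell^2)\ell^p$. Hence, for $0<p\le1$,
\begin{equation}
{\sf E}\,\ell(R(t))^{p}\le\ell(r)^pe^{p(d+1)t/2},\qquad
{\sf E}\,\ell(R(t))^{-p}\le\ell(r)^{-p}e^{-pt/2}.
\label{mom}
\end{equation}

Let $\mu_1\ge\mu_2$ be the two largest singular values of $W_t$, so that $\mu_1\ge1$. Let ${\bf n}$ be a top right singular vector, chosen at random among the possible ones. By isotropy, ${\bf n}$ is uniform on the sphere and independent of $\mu_1$, $\mu_2$ and ${\rm tr}\,\Lambda_t$. Moreover $|W_t{\bf r}|\ge\mu_1|{\bf n}\cdot{\bf r}|$, and $\langle|{\bf n}\cdot{\bf e}|^{-p}\rangle\le K$ for $0<p\le1/2$. We also have
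\begin{equation}
\langle(\mu_2/\mu_1)^\beta\rangle\le Ke^{-\beta t/2},\qquad
\big\langle({\rm tr}\,\Lambda_t/\mu_1^2)^{\beta/2}\big\rangle\le K .
\label{gap}
\end{equation}
For the first bound, take an orthonormal basis and note that
$\mu_2/\mu_1\le\sum_{i<k}|W_t{\bf e}_i\wedge W_t{\bf e}_k|/|W_t{\bf e}_i|^2$.
By It\^o's formula the logarithm of each term is a Brownian motion with drift $-d/(d-1)$ and variance $2dt/(d-1)$. For the second, write ${\bf e}\cdot\Lambda_t{\bf e}=\int_0^tk_\tau^2d\tau$ with ${\bf k}_\tau=W^T_{t,t-\tau}{\bf e}$. This process has the law of $W_\tau{\bf e}$, and $k_t\le\mu_1$. So ${\bf e}\cdot\Lambda_t{\bf e}/\mu_1^2$ is stochastically smaller than $\int_0^\infty e^{-2\rho_\tau}d\tau$. By Dufresne's identity \cite{Duf} this integral has the law of $q^{-2}$, and $\langle q^{-\beta}\rangle$ is finite.

Without diffusion, parallel separations $x_j{\bf e}$ are all stretched by $e^{\rho_t}$. We let the $x_j$ be random, averaged under the bar. The generating function of this collinear problem is
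\begin{equation}
Y[x]=\Big\langle\exp\Big[-\int_0^\infty U(\rho_t)dt\Big]\Big\rangle,\qquad
U(\rho)=\sum_js_j\overline{\chi(e^\rho|x_j|)} .
\end{equation}
By the Feynman--Kac formula, $\psi(\rho)=Y[e^\rho x]$ solves
\begin{equation}
\psi''+d\psi'=2U\psi,\qquad\psi(+\infty)=1 .
\label{ode}
\end{equation}
Since $U(-\infty)=S$, we define the amplitude
\begin{equation}
\Phi[x]=\lim_{\rho\to-\infty}e^{-\alpha\rho}\psi(\rho),\qquad
\alpha=\sqrt{d^2/4+2S}-d/2 .
\label{amp}
\end{equation}
The limit is shown below to exist. By construction $\Phi[\lambda x]=|\lambda|^\alpha\Phi[x]$.

Our main result is the following. There is $c>0$, depending only on $d$ and $\chi$, such that if $\eta^N\le\ell(r_j)\le\eta\le1/2$ for all $j$ and $\|s\|\le c/N$, then
\begin{equation}
\Big|\,Z-\nu(\alpha)\big\langle q^\alpha\,\Phi[{\bf q}\cdot{\bf r}_j+r_dg]\big\rangle_{\bf q}\Big|\le K\eta^c ,
\label{main}
\end{equation}
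where
\begin{equation}
\nu(\alpha)=\frac{\gamma_d(\alpha)}{\gamma_1(\alpha)\gamma_d(2\alpha)},\qquad
\gamma_d(\alpha)=\langle q^\alpha\rangle=2^{\alpha/2}\frac{\Gamma((d+\alpha)/2)}{\Gamma(d/2)} .
\end{equation}
Any ratios $r_j/r_d$ are allowed, including $r_j=0$ or $r_d=0$. Both terms in (\ref{main}) are analytic in $s$. By Cauchy's formula, (\ref{main}) therefore gives every correlator of order $2m$ with an error $O(N^m\eta^c)$.

The proof begins with an a priori bound. We have $|\chi|\le K\min(1,\ell^{-\beta})$. For $0<p\le\beta$ it follows that
$(\hat{\cal L}+\lambda|\chi|)(1+\ell^{-p})\le(2K\lambda-p/2)\ell^{-p}$.
Taking $p=4K\lambda$ we obtain a positive supermartingale, whence
${\sf E}\exp[\lambda\int_0^\infty|\chi(R)|dt]\le1+\ell(r)^{-p}$.
For random initial separations ${\bf X}_j$, let $Z[{\bf X}]$ be $Z$ with $C({\bf r}_j)$ replaced by $\overline{C({\bf X}_j)}$. For small $\|s\|$, Jensen's inequality gives
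\begin{equation}
\Big\langle\exp\Big[2\Big|\sum_js_j\overline{C({\bf X}_j)}\Big|\Big]\Big\rangle
\le M[{\bf X}]\equiv1+\overline{\ell(X)^{-\delta}},\qquad\delta=K\|s\| .
\label{apr}
\end{equation}
In particular $|Z[{\bf X}]|\le M[{\bf X}]$. At $r_d=0$ this reads $|Y[x]|\le M[x]\equiv1+\overline{|x|^{-\delta}}$.

Next we compare nearby initial data. Let $C_0$ be $C$ at $r_d=0$, in the same strain, and put $z=(|{\bf r}-{\bf r}'|+r_d)/r'$. Since $\chi$ and $r\chi'$ are bounded,
\[
|\chi(R)-\chi(|W_t{\bf r}'|)|\le K\Big(\frac{|{\bf R}-W_t{\bf r}'|}{|W_t{\bf r}'|}\Big)^\beta
\le K\Big(\frac{|{\bf r}-{\bf r}'|+r_d\xi_t/\mu_1}{|{\bf n}\cdot{\bf r}'|}\Big)^\beta .
\]
By (\ref{gap}) and the independence of ${\bf n}$, the mean of this is at most $Kz^\beta$ for all $t$. We use this bound for $t<t_1$ and (\ref{mom}) for $t>t_1$:
\[
\langle|C({\bf r})-C_0({\bf r}')|\rangle\le K\big[t_1z^\beta+e^{-\beta t_1/2}(\ell(r)^{-\beta}+r'^{-\beta})\big].
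\]
Now $|e^{-a}-e^{-a'}|\le2|a-a'|^{1/2}\max(e^{|a|},e^{|a'|})$. The Schwarz inequality and (\ref{apr}) then yield, for any $t_1>0$ and any unit vector ${\bf e}$,
\begin{equation}
|Z[{\bf X}]-Y[x]|^2\le K\big(M[{\bf X}]+M[x]\big)\,\|s\|\,
\overline{\big[t_1z^\beta+e^{-\beta t_1/2}(\ell(X)^{-\beta}+|x|^{-\beta})\big]},
\label{stab}
\end{equation}
where now $z=(|{\bf X}-x{\bf e}|+r_d)/|x|$. At $r_d=0$ and ${\bf X}=\tilde x{\bf e}$ the same inequality compares $Y[\tilde x]$ with $Y[x]$.

We turn to the limit (\ref{amp}). Let $\tau$ be the time at which $\rho_t$ first reaches $1$. It has a finite exponential moment, and $\langle e^{-S\tau}\rangle=e^{-\alpha}$. For $t\le\tau$,
\[
|U(\rho-1+\rho_t)-S|\le\Delta(\rho)\equiv K\|s\|\,\overline{\min(1,|e^\rho x|^\beta)} .
\]
The strong Markov property therefore gives $\psi(\rho-1)=e^{-\alpha}\psi(\rho)[1+O(\Delta(\rho))]$, and likewise for steps shorter than $1$. The sum of $\Delta(\rho)$ over $\rho=0,-1,\dots$ is at most $K\|s\|\ln(1+\overline{|x|^\beta})$. So the limit exists whenever $M[x]$ and $\overline{|x|^\beta}$ are finite, and for small $\|s\|$
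\begin{equation}
|\Phi[x]-Y[x]|\le|Y[x]|\Big[\big(1+\overline{|x|^\beta}\big)^{K\|s\|}-1\Big]\le M[x]\,\overline{|x|^\beta}.
\label{phiy}
\end{equation}

The central step is an exact identity. Put $H[{\bf X}]=\nu\langle q^\alpha\Phi[{\bf q}\cdot{\bf X}_j+r_dg]\rangle_{\bf q}$, so that the second term in (\ref{main}) is $H[{\bf r}]$. We claim that
\begin{equation}
\langle H[{\bf R}(t)]\rangle=e^{St}H[{\bf r}] .
\label{mart}
\end{equation}
Let ${\bf k}_\tau=W^T_{t,t-\tau}{\bf q}$, $\omega_\tau=1+\int_0^\tau k_{\tau'}^2d\tau'$ and ${\bf q}_\tau={\bf k}_\tau/\sqrt{\omega_\tau}$. At fixed strain and ${\bf q}$, the variable ${\bf q}\cdot{\bf R}_j(t)+r_dg$ is Gaussian with mean ${\bf k}_t\cdot{\bf r}_j$ and variance $r_d^2\omega_t$. By homogeneity its amplitude equals $k_t^\alpha G({\bf q}_t)$, where $G({\bf q})=q^{-\alpha}\Phi[{\bf q}\cdot{\bf r}_j+r_dg]$. With $\rho_\tau=\ln(k_\tau/q)$, the claim becomes
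\begin{equation}
\langle q^{2\alpha}e^{\alpha\rho_t-St}G({\bf q}_t)\rangle=\langle q^{2\alpha}G({\bf q})\rangle .
\label{gir}
\end{equation}
By isotropy we may average $G$ over directions. The variable $u=\ln q_\tau$ obeys $du=d\rho-\frac12e^{2u}d\tau$. For real $\alpha$, the relation $2S=\alpha^2+d\alpha$ makes $e^{\alpha\rho_t-St}$ the Girsanov factor that changes the drift of $\rho$ to $d/2+\alpha$. With this drift, $u$ has the invariant density $\exp[(d+2\alpha)u-e^{2u}/2]$. This is precisely the density of $\ln q$ weighted by $q^{2\alpha}$, which proves (\ref{gir}) for real $\alpha$. For any fixed bounded $G$ the equality continues analytically to small complex $\alpha$. It extends to our $G$ by truncation, since (\ref{phiy}) makes $G$ integrable with the weight $q^{2{\rm Re}\,\alpha}$.

It remains to match $Z$ with $H$. Take $T=\ln(1/\eta)/(2d+2)$. The pairs leave the diffusive range during $[0,T]$ and line up during $[T,2T]$, while staying far below $L$. Put ${\bf X}_j={\bf R}_j(2T)$ and $V=W_{2T,T}$. Let $\mu_1,\mu_2,{\bf n},\boldsymbol\xi$ refer to the interval $[T,2T]$, so that ${\bf X}_j=V{\bf R}_j(T)+r_d\boldsymbol\xi$. Define ${\bf e}$ by $V{\bf n}=\mu_1{\bf e}$, and set
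\[
{\bf R}'_j={\bf R}_j(T)+r_d{\bf g}',\qquad x_j=\mu_1{\bf n}\cdot{\bf R}_j',\qquad
\tilde x_j=\frac{{\bf q}\cdot{\bf X}_j+r_dg}{{\bf q}\cdot{\bf e}} .
\]
Since $|V{\bf R}'-x{\bf e}|\le\mu_2R'$ and $\mu_1\ge1$, the relative distances entering (\ref{stab}) satisfy
\[
z\le\frac{R'}{|{\bf n}\cdot{\bf R}'|}\Big[\frac{\mu_2}{\mu_1}+\frac{r_d}{R'}\Big(1+g'+\frac{\xi}{\mu_1}\Big)\Big],\qquad
\tilde z\equiv\frac{|\tilde x-x|}{|x|}\le z\,\frac{q+|g|}{|{\bf q}\cdot{\bf e}|} .
\]
For $p\le1/2$ the average of $R'^{-p}$ over ${\bf g}'$ is at most $K\ell(R(T))^{-p}$. At given ${\bf X}$, the variable ${\bf q}\cdot{\bf X}+r_dg$ is Gaussian with variance $\ell(X)^2$. Hence (\ref{mom}), (\ref{gap}) and the Schwarz inequality give, for $0<p\le1/4$,
\begin{equation}
{\sf E}(z^\beta+\tilde z^\beta)\le Ke^{-\beta T/2},\quad
{\sf E}\big(\ell(X)^{-p}+|x|^{-p}+|\tilde x|^{-p}\big)\le K\eta^{-Np},\quad
{\sf E}|\tilde x|^{2\beta}\le K\eta^\beta .
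\label{bounds}
\end{equation}

The factor $\nu$ was chosen so that $\nu\langle q^\alpha|{\bf q}\cdot{\bf e}|^\alpha\rangle_{\bf q}=1$. Together with the homogeneity of $\Phi$ this gives
\[
Z[{\bf X}]-H[{\bf X}]=Z[{\bf X}]-Y[x]+\nu\Big\langle q^\alpha|{\bf q}\cdot{\bf e}|^\alpha
\big\{(Y[x]-Y[\tilde x])+(Y[\tilde x]-\Phi[\tilde x])\big\}\Big\rangle_{\bf q}.
\]
We bound the first two differences by (\ref{stab}) with $t_1=4N\ln(1/\eta)$, and the third by (\ref{phiy}). By (\ref{bounds}), each factor $M$ has ${\sf E}M^4\le K\eta^{-4N\delta}$. The weight $q^\alpha|{\bf q}\cdot{\bf e}|^\alpha$ has a bounded fourth moment, and $\|s\|t_1\le4c\ln(1/\eta)$. H\"older's inequality then yields
\begin{equation}
\langle|Z[{\bf X}]-H[{\bf X}]|\rangle\le K\eta^{c_1-KN\|s\|},\qquad c_1=\frac{\beta}{10(d+1)} .
\label{match}
\end{equation}

Finally, the strain after time $2T$ is independent of the earlier strain. So $Z=\langle e^{-\Xi}Z[{\bf X}]\rangle$, where $\Xi=\sum_js_j\int_0^{2T}\overline{\chi(R_j)}dt$. Here $|\Xi|\le K\|s\|T$. From $|\chi-1|\le K\min(1,\ell^\beta)$ and (\ref{mom}) we get $\langle|\Xi-2ST|^2\rangle\le KT^2\eta^{\beta/2}$. Replacing $e^{-\Xi}$ by $e^{-2ST}$ therefore costs no more than the right-hand side of (\ref{match}), with a larger $K$. Using (\ref{match}) and then (\ref{mart}), we arrive at $|Z-H[{\bf r}]|\le K\eta^{c_1-KN\|s\|}$. For small enough $c$ this is (\ref{main}), and the proof is complete.

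Let us now extract the correlators. By (\ref{ode}), $v=\psi'/\psi$ obeys $v'+dv+v^2=2U$. The coefficients of $\ln\psi$ in powers of $s$ grow at most polynomially as $\rho\to-\infty$, by (\ref{apr}). This excludes the solution $e^{-d\rho}$, and the terms of order $s^n$ are
\begin{equation}
v_1=\frac2d\sum_js_j\overline{w(\rho+\ln|x_j|)},\qquad
v_n=-\sum_{k=1}^{n-1}\int_{-\infty}^\rho e^{-d(\rho-\rho')}v_kv_{n-k}\,d\rho' ,
\label{rec}
\end{equation}
with $w(\rho)=d\int_0^1\chi(e^\rho\lambda)\lambda^{d-1}d\lambda$. Then $\ln\Phi=-\int^{\rm reg}v$, where
$\int^{\rm reg}v=\lim_{\rho\to-\infty}[\int_\rho^\infty v\,d\rho'+\rho\,v(-\infty)]$.
Thus (\ref{main}) and (\ref{rec}) express a correlator of any order by quadratures.

Through second order the source enters only via
\begin{equation}
\ln L_*=\int^{\rm reg}w=\frac1d-\int_0^\infty\chi'(r)\ln r\,dr,\qquad
\Pi(k)=\frac{d^2}{d^2+k^2}\Big|\int_0^\infty\chi'(r)r^{ik}dr\Big|^2 .
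\end{equation}
For (\ref{pump}), $\ln L_*=1/d$ and the last integral has modulus $(\pi k/2)/\sinh(\pi k/2)$. Writing $w$ as a superposition of step functions, one finds
$\int^{\rm reg}w(\rho+a)w(\rho+a')=\ln L_*-\frac12[a+a'+J(a-a')]$, where
\[
J(y)=\iint w'(\rho)w'(\rho')|y+\rho-\rho'|\,d\rho\,d\rho'=\frac2\pi\int_0^\infty\frac{dk}{k^2}\big[1-\Pi(k)\cos ky\big].
\]
We integrate $v_2'+dv_2=-v_1^2$ and use $\alpha=2S/d-4S^2/d^3+\dots$ to obtain
\begin{equation}
\ln\Phi=-\frac2d\sum_js_j\overline{\ln\frac{L_*}{|x_j|}}
+\frac2{d^3}\sum_{i,j}s_is_j\overline{\Big[\frac2d+\ln\frac{L_*^2}{|x_ix_j|}-J\Big(\ln\Big|\frac{x_i}{x_j}\Big|\Big)\Big]}+O(s^3).
\label{exp}
\end{equation}
In the double sum the two $x$'s are averaged independently, even for $i=j$.

For two separations ${\bf r}_\pm$ we must average over the Gaussian variables $x_\pm={\bf q}\cdot{\bf r}_\pm+r_dg_\pm$, with independent $g_\pm$. Their variances are $\ell_\pm^2=r_\pm^2+r_d^2$. Their correlation coefficient defines an angle, and we put
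\begin{equation}
\cos\vartheta=\frac{{\bf r}_+\cdot{\bf r}_-}{\ell_+\ell_-},\qquad y=\ln\frac{\ell_-}{\ell_+} .
\label{ang}
\end{equation}
The law of $\ell_-x_+/(\ell_+x_-)$ is the Cauchy law given by the harmonic measure of the half-plane seen from $e^{i\vartheta}$. The mean of its modulus to the power $ik$ is therefore $\cosh[k(\pi/2-\vartheta)]/\cosh(\pi k/2)$, and the mean of $J$ is
\begin{equation}
{\cal J}(y,\vartheta)=\frac2\pi\int_0^\infty\frac{dk}{k^2}\Big[1-\Pi(k)\cos(ky)\frac{\cosh[k(\pi/2-\vartheta)]}{\cosh(\pi k/2)}\Big].
\label{J}
\end{equation}

We also need covariances of logarithms. Let $x$ be a standard Gaussian number whose squared correlation with $q_1$ is $t$ and which is uncorrelated with the other components. Then
\[
\langle e^{-\lambda q^2/2-\lambda'x^2/2}\rangle=(1+\lambda)^{-d/2}(1+\lambda')^{-1/2}
\Big[1-\frac{t\lambda\lambda'}{(1+\lambda)(1+\lambda')}\Big]^{-1/2}.
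\]
We subtract the value at $t=0$, expand in $t$ and integrate with $d\lambda\,d\lambda'/(\lambda\lambda')$. The result is
\begin{equation}
{\rm Cov}(\ln q,\ln|x|)=B_d(t)=\frac14\sum_{n\ge1}\frac{(n-1)!\,\Gamma(d/2)}{n\,\Gamma(d/2+n)}\,t^n .
\label{B}
\end{equation}
In particular ${\rm Var}\ln q=B_d(1)$, and ${\rm Cov}(\ln|x_+|,\ln|x_-|)=B_1(\cos^2\vartheta)=\frac12(\pi/2-\vartheta)^2$. In the physical dimensions, $B_2(t)=\frac14{\rm Li}_2(t)$ and $B_3(\sin^2a)=a\cot a+a^2/2-1$.

Insert (\ref{exp}) into (\ref{main}) and expand the logarithm of the result. The terms containing $\langle\ln q\rangle$ and $\langle\ln|g|\rangle$ cancel. First order gives the pair correlator $f(r)=(2/d)\ln(L_*/\ell)$. At second order, the covariance of $C({\bf r}_+)$ and $C({\bf r}_-)$ consists of the mean of the quadratic term of (\ref{exp}) and of
\[
\frac4{d^2}\Big[{\rm Cov}\big(\ln|qx_+|,\ln|qx_-|\big)-3B_d(1)-B_1(1)\Big],
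\]
where the last two terms come from $\nu$. We obtain
\begin{equation}
\langle\theta_1\theta_2\theta_3\theta_4\rangle=F({\bf r}_{12},{\bf r}_{34})+F({\bf r}_{13},{\bf r}_{24})+F({\bf r}_{14},{\bf r}_{23}),
\end{equation}
with
\begin{align}
F({\bf r}_+,{\bf r}_-)={}&f(r_+)f(r_-)+\frac4{d^3}\Big[\frac2d+\ln\frac{L_*^2}{\ell_+\ell_-}-{\cal J}(y,\vartheta)\Big]\nonumber\\
&+\frac4{d^2}\Big[B_d\Big(\frac{r_+^2}{\ell_+^2}\Big)+B_d\Big(\frac{r_-^2}{\ell_-^2}\Big)-2B_d(1)-\frac{\vartheta(\pi-\vartheta)}2\Big]+O(N^2\eta^c).
\label{F}
\end{align}
This one expression covers the convective range, the diffusive range and coinciding points. Diffusion rounds the cusp at collinear geometry simply because the angle (\ref{ang}) never vanishes.

For $d=2$, the source (\ref{pump}) and $r_+\gg r_-\gg r_d$ we have ${\cal J}\to|y|$. Then $F-f(r_+)f(r_-)\to\ln(L/r_+)+1-\vartheta(\pi-\vartheta)/2$. This is Eq.~(20) of \cite{BCKL}, except that $\vartheta^2$ there should read $\vartheta^2/2$, as the symmetry $\vartheta\to\pi-\vartheta$ requires. For the structure function at $y=\ln(r_{12}/r_d)\gg1$, Eq.~(\ref{F}) supplies the constant term as well as the logarithms:
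\begin{equation}
\langle(\theta_1-\theta_2)^4\rangle\simeq\frac{48P_2^2}{d^2D^2}\Big[y^2+\frac{2y-{\cal J}(0,0)-{\cal J}(0,\pi/2)}d+\frac{\pi^2}8\Big].
\end{equation}

Two other cases of (\ref{main}) are simple at all orders. At a single point, with $S=\lambda^2/2$ small,
\begin{equation}
\langle e^{i\lambda\theta}\rangle=\nu(\alpha)\gamma_d(\alpha)\,\Phi[g]\,r_d^{\,\alpha}+O(r_d^c).
\end{equation}
The exponent agrees at $d=2$ with the saddle-point formula (2.12) of \cite{KLS}. At $d>2$ that formula underestimates the logarithm in the fourth cumulant by the factor $3/(d+1)$.

For differences of the scalar, $S=\alpha=0$ and $U$ is integrable. The substitution $\psi=e^{-d\rho/2}\varphi$ turns (\ref{ode}) into a Schr\"odinger equation whose Jost function is $1/\Phi$. For an integrable potential the Jost function equals the Fredholm determinant $\det(1+{\cal G}U)$, where ${\cal G}$ is the free resolvent \cite{JP}. Here ${\cal G}(\rho-\rho')=(2/d)e^{-d|\rho-\rho'|/2}$. Expanding the inverse determinant in permanents gives
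\begin{equation}
\Big\langle\prod_{j=1}^m[C(0)-C({\bf r}_j)]\Big\rangle=
\Big\langle\int{\rm per}\big[{\cal G}(\rho_i-\rho_j)\big]\prod_{j=1}^mu_j(\rho_j)\,d\rho_j\Big\rangle_{\bf q}+O(N^m\eta^c),
\end{equation}
where $u_j(\rho)=\overline{\chi(e^\rho r_d|g|)-\chi(e^\rho|{\bf q}\cdot{\bf r}_j+r_dg|)}$. With Wick's theorem this determines all multipoint structure functions.

We come to the dissipation $\epsilon=\kappa(\nabla\theta)^2$, in the limit $r_d/L\to0$ at fixed $r/r_d$. Assume in addition that $\chi(|{\bf r}|)$ has bounded derivatives of all orders, and that $(r\partial_r)^n\chi$ is integrable with $dr/r$ for $n\ge1$. This holds for (\ref{pump}), and it makes $\Pi$ decay faster than any power.

Equation (\ref{F}) may then be differentiated. Indeed, ${\bf R}(t)=W_t({\bf r}+r_dW_t^{-1}\boldsymbol\xi_t)$. The covariance of $W_t^{-1}\boldsymbol\xi_t$ increases with $t$, and at $t=1$ its inverse has all moments. For $t>1$ we move the derivatives onto this Gaussian weight, and for $t<1$ we let them act on $\chi$. With (\ref{mom}), this bounds $(r_d\nabla)^nC$ in mean square by a constant times $\ln(1/r_d)$. So on bounded sets of ${\bf r}_\pm/r_d$ the remainder in (\ref{F}) is $O(r_d^c)$, while its derivatives of all orders are $O(\ln^2r_d)$. By interpolation, the derivatives tend to zero as well.

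Put $Q=-\kappa\triangle C(0)$, so that $\langle Q\rangle=\langle\epsilon\rangle=1/2$. Let double brackets denote the covariance of two fields at distance $r$. Wick's theorem gives
\begin{align}
\langle\langle\epsilon_1\theta_3^2\rangle\rangle&={\rm Cov}(Q,C(0))+2\kappa\,\nabla_+\!\cdot\nabla_-F,\nonumber\\
\langle\langle\epsilon_1\epsilon_3\rangle\rangle&={\rm Var}\,Q+2\kappa^2(\nabla_+\!\cdot\nabla_-)^2F,
\label{wick}
\end{align}
with the derivatives taken at ${\bf r}_+={\bf r}_-={\bf r}$. The first terms follow from the Taylor expansion of (\ref{F}) at the origin. In units of $r_d$ we have $\kappa=1/4$, $\ln\ell\simeq r^2/2$, $B_d\simeq r^2/(2d)$ and $\pi/2-\vartheta\simeq{\bf r}_+\cdot{\bf r}_-$. At order $r_+^2$ the contributions of $\ln\ell_+$ and $B_d$ to $F-f(r_+)f(r_-)$ cancel, so ${\rm Cov}(Q,C(0))=0$. This is a check of (\ref{F}), because the stationarity of $\langle\theta^4\rangle$ requires $\langle\epsilon\theta^2\rangle=\langle\epsilon\rangle\langle\theta^2\rangle$ at one point. The terms quadratic in each vector are
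\[
\frac2{d^2}({\bf r}_+\cdot{\bf r}_-)^2+\frac{2I}{\pi d^3}\big[r_+^2r_-^2+2({\bf r}_+\cdot{\bf r}_-)^2\big],\qquad
I=\int_0^\infty\frac{\Pi(k)\,dk}{\cosh(\pi k/2)} .
\]
Applying $\kappa^2\triangle_+\triangle_-$ gives ${\rm Var}\,Q=1/(2d)+(d+2)I/(2\pi d^2)$.

At $r\gg r_d$ the second terms in (\ref{wick}) come from the cusp. Put ${\bf r}_\pm={\bf r}+r_d{\bf a}_\pm$. Then $y=O(r_d/r)$ and
\[
\vartheta=(r_d/r)\sqrt{|{\bf a}_+^\perp-{\bf a}_-^\perp|^2+2}+O(r_d^2/r^2),
\]
where $\perp$ marks the components normal to ${\bf r}$. The function (\ref{J}) is even in $y$ and smooth up to $\vartheta=0$. So, up to $O(r_d^2/r^2)$, the mixed derivatives of $F$ in ${\bf a}_\pm$ are those of $-A\vartheta$, where
\begin{equation}
A=\frac{2\pi}{d^2}+\frac8{\pi d^3}\int_0^\infty\frac{dk}k\,\Pi(k)\tanh\frac{\pi k}2 .
\end{equation}
Differentiating and restoring units, we find
\begin{align}
\langle\langle\epsilon_1\theta_3^2\rangle\rangle&=\frac{P_2^2}D\Big[\frac{(d-1)A}{2\sqrt2}\,\frac{r_d}r+O\Big(\frac{r_d^2}{r^2}\Big)\Big],\label{et}\\
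\langle\langle\epsilon_1\epsilon_3\rangle\rangle&=P_2^2\Big[\frac1{2d}+\frac{(d+2)I}{2\pi d^2}+\frac{(d^2-1)A}{16\sqrt2}\,\frac{r_d}r+O\Big(\frac{r_d^2}{r^2}\Big)\Big].\label{ee}
\end{align}
These replace the estimates (27) and (28) of \cite{BCKL}. The factor expected there to be of order unity in the first correlator is in fact zero. The factor in the second is positive and depends on the shape of the source.

For the source (\ref{pump}) the integrals can be done. Put $b(a)=\sum_{n\ge0}(-1)^n/(n+a)$. We use $1/(\sinh^2\cosh)=\cosh/\sinh^2-1/\cosh$, one integration by parts, and the standard integrals
\[
\int_0^\infty\frac{t\,dt}{(t^2+a^2)\sinh\pi t}=b(a)-\frac1{2a},\qquad
\int_0^\infty\frac{dt}{(t^2+a^2)\cosh\pi t}=\frac{b(a+1/2)}a .
\]
They give
\begin{equation}
A=\frac{4\pi b(d)}d,\qquad
I=\frac{\pi d^2}4\Big[\pi d\,b\Big(\frac{d+1}2\Big)-\pi-d\,b'\Big(\frac d2\Big)-\frac2d\Big].
\end{equation}
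At $d=2$ the slope $A=2\pi(1-\ln2)$ coincides with the one that follows from Eq.~(17) of \cite{BCKL} at $y=0$. The constant in (\ref{ee}) is
\begin{equation}
\frac{3\pi}2-\frac14-\frac{5\pi^2}{12}\approx0.350\quad(d=2),\qquad
\frac{29}4-\frac{15}2{\sf G}+\frac{5\pi}8(2-3\ln2)\approx0.224\quad(d=3),
\end{equation}
where ${\sf G}$ is Catalan's constant.

Our results concern separations small compared with $L$; larger ones are treated in \cite{BCKL,BFLL,CKL}. We have proved (\ref{main}) for small $s$. This suffices for correlators of every fixed order, but not for the far tails of the distributions. The factor $\nu$ vanishes at $\alpha=-1$, which suggests that there the collinear stage gives way to the more complicated configurations known to control the tails at $d>2$ \cite{BGK}. It would be interesting to continue (\ref{main}) up to that point, and to find what replaces the Gaussian vector ${\bf q}$ when the strain has a finite correlation time.

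\end{document}
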